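\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[Gradient estimates for killed jump processes]{Gradient estimates of Dirichlet semigroups and heat kernels for jump processes: a criterion and sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We characterize the L\'evy processes in $\R^d$ whose Dirichlet semigroups satisfy gradient estimates uniformly over all open sets. The condition is that, away from the origin, the gradient of the free potential kernel is dominated by the potential of a finite measure. For $d\ge2$ it holds for all non-degenerate symmetric $\alpha$-stable processes if and only if $\alpha\ge1$. We also prove pointwise gradient estimates of Dirichlet heat kernels for stable-like processes of index $\alpha>1/2$ whose jump kernels are merely measurable in the jump variable, and we show that they fail for $\alpha\le1/2$.
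\end{abstract}

\maketitle

\section{Introduction}

Gradient estimates for killed diffusions have a long history. In 1997 Da Prato, Goldys and Zabczyk \cite{DGZ} obtained them for Ornstein--Uhlenbeck processes in open subsets of a Hilbert space. In 2006 Zhang \cite{Z} estimated the logarithmic gradient of the classical Dirichlet heat kernel, and singular diffusions were treated recently in \cite{WZ}. For jump processes much is known about the free semigroup \cite{PZ,SSW,KS,CHZ} and about harmonic functions of isotropic processes \cite{BKN,KR1,GK}. The killed semigroup was studied by Kulczycki and Ryznar \cite{KR}, who attribute the problem to Zabczyk. They proved that in every open set $D$
\begin{equation}\label{KRest}
|\nabla_x p_D(t,x,y)|\le \frac{c}{\delta_D(x)\wedge R(t)}\,p_D(t,x,y),\qquad x,y\in D,\ t\in(0,1].
\end{equation}
Here $\delta_D(x)=\dist(x,D^c)$, $R(t)$ is the typical displacement in time $t$, and $c$ does not depend on $D$. Their processes are isotropic and unimodal, satisfy weak scaling conditions, and have an absolutely continuous L\'evy density such that $-\nu'(r)/r$ is nonincreasing. The proof uses both the isotropy and the smoothness of $\nu$.

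Some assumption beyond the free estimate is needed, because a single jump can carry the irregularities of $D^c$ deep into $D$. In this paper we find the exact one. We write $P_t^Df(x)=E^x(f(X_t);\,t<\tau_D)$. If $X_t$ has a density $p_t$, we put $G=\int_0^\infty e^{-t}p_t\,dt$. Our main result is as follows.

\begin{theorem}\label{main}
For an arbitrary L\'evy process $X$ in $\R^d$ the following conditions are equivalent.
\begin{enumerate}
\item[(a)] There is $M>0$, and for every $r>0$ there is $c>0$, such that for all open sets $D$ and bounded Borel functions $f$
$$
|\nabla P_t^Df(x)|\le c\,t^{-M}\|f\|_\infty,\qquad \delta_D(x)\ge r,\ t\in(0,1].
$$
\item[(b)] $X$ has smooth transition densities such that, for some $A,N>0$,
\begin{equation}\label{free}
\|\nabla p_t\|_1\le A\,t^{-N},\qquad t\in(0,1],
\end{equation}
and for every $r>0$ there is a finite measure $m$ on $\R^d$ such that the distributional gradient of $G$ satisfies
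\begin{equation}\label{crit}
|\nabla G|\le m*G\qquad\text{on }\{|z|>r\}.
\end{equation}
\end{enumerate}
\end{theorem}

The notation is explained in Preliminaries. No symmetry or scaling is assumed. The process may have a drift and a Gaussian part, and its L\'evy measure may be singular. For stable processes the criterion gives explicit thresholds.

\begin{theorem}\label{stable}
Let $X$ be a non-degenerate symmetric $\alpha$-stable process in $\R^d$, $d\ge2$, $\alpha\in(0,2)$, and let $q\in[1,\infty]$. Consider the estimate
\begin{equation}\label{stableest}
|\nabla P_t^Df(x)|\le\frac{c}{\delta_D(x)\wedge t^{1/\alpha}}\,\|f\|_\infty,\qquad x\in D,\ t>0,
\end{equation}
with $c$ independent of $f$ and of the open set $D$.
\begin{enumerate}
\item[(i)] If $\alpha\ge1$, then \eqref{stableest} holds for every spectral measure.
\item[(ii)] If the spectral measure has a density in $L^q$ and $1/\alpha+1/q<2$, then \eqref{stableest} holds.
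\item[(iii)] If $\alpha<1$ and the spectral measure has an atom, then \eqref{stableest} fails. In particular, it fails for the cylindrical process.
\item[(iv)] If $1/\alpha+1/q>2$, then \eqref{stableest} fails for some spectral density which belongs to $L^q$ and is bounded below by $1$.
\end{enumerate}
\end{theorem}

The method also gives the pointwise estimate \eqref{KRest}, and here translation invariance is not needed. Above the index $1/2$ the estimate passes from the whole space to every open set, with no regularity assumption on the jump kernel.

\begin{theorem}\label{pointwise}
Let $X$ be a conservative Hunt process in $\R^d$ with a jump density $J(x,y)$. Assume that it has a transition density $p_t(x,y)$ which is bounded for each $t$, differentiable in $x$ and locally Lipschitz in $t$. Let $R$ be an increasing bijection of $(0,1]$. Suppose that for some $C\ge1$, $\alpha>1/2$ and all $0<s\le t\le1$ we have $R(t)\le C(t/s)^{1/\alpha}R(s)$ and
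\begin{gather}
C^{-1}tJ(x,y)1_{\{|x-y|\ge R(t)\}}\le p_t(x,y)\le C\,tJ(x,y),\qquad x\ne y,\label{K1}\\
R(t)|\nabla_xp_t(x,y)|+t|\partial_tp_t(x,y)|\le C\,p_t(x,y),\qquad x,y\in\R^d.\label{K2}
\end{gather}
Then for every open set $D$ the gradient $\nabla_xp_D(t,x,y)$ exists and satisfies \eqref{KRest} with $c=c(d,C,\alpha)$.
\end{theorem}

This applies to non-symmetric stable-like operators with variable coefficients, see Example \ref{variable}. For L\'evy processes we obtain the following.

\begin{corollary}\label{levy}
Let $\Phi$ be an increasing bijection of $(0,\infty)$ with $\Phi(1)=1$ and
$$
c_1\lambda^{\alpha}\le\Phi(\lambda r)/\Phi(r)\le c_2\lambda^{\overline\alpha},\qquad\lambda\ge1,\ r>0,
$$
where $0<\alpha\le\overline\alpha<2$. Let $X$ be a symmetric pure-jump L\'evy process with a measurable L\'evy density $\nu(z)\approx|z|^{-d}/\Phi(|z|)$.
\begin{enumerate}
\item[(i)] If $\alpha>1/2$, then \eqref{KRest} holds with $R=\Phi^{-1}$.
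\item[(ii)] If $\nu$ is radial and radially nonincreasing, then the same is true for every $\alpha>0$.
\item[(iii)] For every $d\ge2$ and $\alpha\le1/2$ there is such a process with $\nu(z)\approx|z|^{-d-\alpha}$ for which \eqref{KRest}, and even condition {\rm(a)} of Theorem \ref{main}, fails.
\end{enumerate}
\end{corollary}

Thus under global scaling the regularity assumptions on $\nu$ in \cite{KR} can be removed, and above the index $1/2$ so can isotropy and unimodality.

For $\alpha>1$, Theorem \ref{stable}(i) also follows from the interior estimates of Fern\'andez-Real and Ros-Oton \cite{FR}. Such estimates cannot give our results for $\alpha<1$, since for rough kernels bounded harmonic functions are in general no better than $C^\alpha$ \cite{Se,RS}. Ros-Oton and Valdinoci \cite{RV} showed that for the elliptic Dirichlet problem the interior regularity depends on the shape of the domain. They obtained extra regularity in convex domains and, for bounded spectral densities, in $C^{1,1}$ domains. They also found a smooth domain in which a solution for the cylindrical operator is not $C^{3\alpha/2+\eps}$. This is an elliptic counterpart of Theorem \ref{stable}(iii) for $\alpha<2/3$.

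We assume nothing about the domain. We use instead that $P_t^Df$ is a regular function minus potentials of measures carried by $D^c$, and that these potentials are bounded. Hence the relevant object is $G$ away from its pole. There $G$ behaves like $G*G*\nu$, which has $2\alpha$ more derivatives than $\nu$, and this explains the index $1/2$. The gain of $2\alpha$ for stable potential kernels appears in the work of Bogdan and Sztonyk \cite{BS,Sz}. Two other ingredients have classical origins. The resolvent bound in Lemma \ref{time} is a probabilistic form of an argument for the holomorphy of absorption semigroups, cf.\ \cite{AB}. The necessity of \eqref{crit} is proved by perforating the space with small random balls, as in the crushed ice problem \cite{K,RT}.

We do not decide the borderline $1/\alpha+1/q=2$, $q>1$, in Theorem \ref{stable}. We also note that \eqref{K1} excludes some exponentially decaying L\'evy densities which are allowed in \cite{KR}.

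In Section 2 we fix the notation and recall known facts. Section 3 contains auxiliary estimates. Theorems \ref{main} and \ref{stable} are proved in Section 4, and Theorem \ref{pointwise} and Corollary \ref{levy} in Section 5. The last section contains examples, including the counterexample for $\alpha=1/2$.

\section{Preliminaries}

Constants denoted by $c$ are positive and finite, may change from line to line, and never depend on $D$. We write $f\approx g$ if $c^{-1}f\le g\le cf$. The total variation of a measure $m$ is denoted by $\|m\|$, and $\exp^*m=\sum_{n\ge0}m^{*n}/n!$. We put $\Delta_vg(y)=g(y-v)-g(y)$. In Theorems \ref{main}(a) and \ref{stable},
$$
|\nabla u(x)|=\limsup_{y\to x}\frac{|u(y)-u(x)|}{|y-x|}.
$$
A bound for this quantity at all points of a ball is the same as a Lipschitz bound on that ball.

Let $X$ be a conservative Hunt process in $\R^d$ with the semigroup $P_t$. For an open set $D$ let $\tau_D=\inf\{t\ge0:X_t\notin D\}$. If $X$ has a transition density, the Dirichlet heat kernel is
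$$
p_D(t,x,y)=p_t(x,y)-E^x\big(p_{t-\tau_D}(X_{\tau_D},y);\,\tau_D<t\big).
$$
It is the decreasing limit of $P_{t-s}^D[p_s(\cdot,y)](x)$ as $s\downarrow0$, and so
\begin{equation}\label{CK}
p_D(t,\cdot,y)=P^D_{t/2}[p_D(t/2,\cdot,y)].
\end{equation}
We call $J$ a jump density of $X$ if the point process $\{(s,X_s):X_s\ne X_{s-}\}$ has the compensator $J(X_{s-},y)\,dy\,ds$.

By a \emph{killed semigroup} we mean either $Q_t=P_t^D$ or
$$
Q_tf(x)=P_t^Vf(x)=E^x\Big(e^{-\int_0^tV(X_s)\,ds}f(X_t)\Big),
$$
where $V\ge0$ is bounded and Borel. In both cases $Q_tf(x)=E^x(f(X_t);\,t<\zeta)$ for a stopping time $\zeta$. In the second case $\zeta$ involves an independent exponential variable.

\begin{lemma}\label{approx}
Let $V_{k,n}=n1_{\{\delta_D\le1/k\}}$. For every bounded Borel $f$ and $t>0$ we have $P_t^Df=\lim_{k\to\infty}\lim_{n\to\infty}P_t^{V_{k,n}}f$ pointwise.
\end{lemma}
\begin{proof}
By quasi-left-continuity, almost surely the path is continuous at time $t$ and the entrance times of $\{\delta_D\le1/k\}$ increase to $\tau_D$. If $\tau_D>t$, then for large $k$ the path does not visit this set before time $t$. If $\tau_D\le t$, then for every $k$ it spends a positive part of $[0,t]$ there.
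\end{proof}

In the rest of this section $X$ is a L\'evy process satisfying \eqref{free}, and $\nu$ is its L\'evy measure. We may take $N\ge2$ to be an integer. We fix an irrational number $\eta\in(0,1/N)$ and put $k=N+1$. By the semigroup property $\|\nabla^jp_t\|_1\le c_j(t\wedge1)^{-jN}$. Integrating in $t$ we get
\begin{equation}\label{Greg}
\|\Delta_vG\|_1\le c|v|^\eta,\qquad\|\nabla G^{*k}\|_1<\infty.
\end{equation}
Since the generator is bounded from $C_b^2$ to $C_b$, we also have
\begin{equation}\label{timefree}
\|P_{t+s}f-P_tf\|_\infty\le c\,s\,t^{-2N}\|f\|_\infty,\qquad s,t\in(0,1].
\end{equation}
The function $P_t^Df$ is continuous in $D$, because it differs from the smooth function $P_sP_{t-s}^Df$ by at most $P^x(\tau_D\le s)\|f\|_\infty$.

We put $U=\int_0^\infty e^{-t}P_t\,dt$ and $U_D=\int_0^\infty e^{-t}P_t^D\,dt$. For a measure $\mu$ we write $U\mu(x)=\int G(y-x)\,\mu(dy)$. Objects related to the dual process $-X$ carry a hat. Hunt's switching identity \cite[Theorem II.5]{B} states that $\int gP_t^Df\,dx=\int f\hat P_t^Dg\,dx$ for Borel $f,g\ge0$. For a bounded Borel $f$ define its balayage onto $D^c$ by
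$$
\beta_Df(dy)=\int f(x)\,\hat E^x\big(e^{-\tau_D};\,X_{\tau_D}\in dy\big)\,dx.
$$
By the switching identity and the strong Markov property of the dual process,
\begin{equation}\label{bal}
U_Df=Uf-U\beta_Df\qquad\text{a.e.}
\end{equation}
In particular $U|\beta_Df|\le U|f|\le\|f\|_\infty$ a.e., and $\beta_Df$ is locally finite.

For a Borel function $g$ let
$$
\|g\|_G=\inf\{\|m\|:\ m\ge0,\ |g|\le m*G\text{ a.e.}\}.
$$
This is a translation invariant norm, monotone in $|g|$. We have $\|G\|_G=1$ and $\|\kappa*g\|_G\le\|\kappa\|\,\|g\|_G$ for every finite signed measure $\kappa$. The function $e^{-|z|}$ has a finite norm, since it is bounded by a multiple of its convolution with $G$. By Fubini's theorem,
\begin{equation}\label{pair}
\int|g|\vp\,dy\le\|g\|_G\|U\vp\|_\infty,\qquad
\int|g(y-x)|\,|\beta_Df|(dy)\le\|g\|_G\|f\|_\infty
\end{equation}
for all bounded Borel $\vp\ge0$ and almost all $x$. The first inequality has a converse.

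\begin{lemma}\label{dual}
Let $\gamma\ge0$ be a Radon measure such that $\int\vp\,d\gamma\le K\|U\vp\|_\infty$ for all $0\le\vp\in C_c(\R^d)$. Then $\gamma$ has a density $g$ with $\|g\|_G\le K$.
\end{lemma}
\begin{proof}
We may assume $\gamma\ne0$. The convex set $\{U\vp:0\le\vp\in C_c,\ \int\vp\,d\gamma=K\}$ is disjoint from the open unit ball of $C_0(\R^d)$. By the Hahn--Banach theorem there is a signed measure $m_0$ with $\|m_0\|=1$ and $\int U\vp\,dm_0\ge1$ on this set. For $m=K|m_0|$ and all $0\le\vp\in C_c$ we get $\int\vp\,d\gamma\le\int U\vp\,dm=\int\vp\,(m*G)\,dy$.
\end{proof}

By a \emph{cutoff} we mean $\chi\in C_c^\infty(\R^d)$ with $0\le\chi\le1$ and $\chi=1$ near the origin. We put $G_\chi=(1-\chi)G$. Condition \eqref{crit} holds for all $r>0$ if and only if $\|\nabla G_\chi\|_G<\infty$ for every cutoff.

A symmetric $\alpha$-stable process has the L\'evy measure $s^{-1-\alpha}ds\,\varsigma(d\theta)$ in polar coordinates, where the spectral measure $\varsigma$ is finite and symmetric. It is non-degenerate if $\varsigma$ is not concentrated on a proper subspace. Then $p_t$ is smooth and strictly positive \cite{T}, and its derivatives are integrable \cite{SSW}. By scaling, \eqref{free} holds and $\|\partial_tp_t\|_1=c/t$.

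\section{Auxiliary estimates of the semigroups and the heat kernel}

The first lemma shows that regularity in time survives every killing. For a positive function $h$ we write $\|f\|_h=\sup|f|/h$, and we use the same symbol for the operator norm.

\begin{lemma}\label{time}
Let $X$ be a conservative Hunt process and let $h>0$ be bounded and continuous, with $P_th\le e^{t/2}h$ for $t>0$. Assume that for some $A_0>0$ and an integer $N_0\ge2$
$$
\|P_{t+s}-P_t\|_h\le A_0\,s\,t^{-N_0},\qquad s,t\in(0,1].
$$
Let $Q_t$ be a killed semigroup, $U_Q=\int_0^\infty e^{-t}Q_t\,dt$ and $k\ge1$. Then for $t\in(0,1]$ and $\|f\|_h\le1$ there are Borel functions $f_0=Q_tf,f_1,\dots,f_k$ such that
$$
f_{j-1}=U_Qf_j,\qquad\|f_j\|_h\le c\,t^{-M},\qquad j=1,\dots,k,
$$
where $M=M(k,N_0)$ and $c=c(k,N_0,A_0)$.
\end{lemma}
\begin{proof}
For $z=1+i\xi$ let $U^z$ and $U_Q^z$ be the Laplace transforms of $P_t$ and $Q_t$. If $|\xi|\ge\pi$ and $s=\pi/|\xi|$, then $e^{-zs}=-e^{-s}$, so
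$$
(1+e^{-s})U^z=\int_0^se^{-zt}P_t\,dt-e^{-s}\int_0^\infty e^{-zt}(P_{t+s}-P_t)\,dt.
$$
We have $\|P_{t+s}-P_t\|_h\le ce^{t/2}(1\wedge s(t\wedge1)^{-N_0})$. Hence $\|U^z\|_h\le c|z|^{-1/N_0}$, and this is trivially true also for $|\xi|\le\pi$. By the strong Markov property
$$
U_Q^zf(x)=U^zf(x)-E^x\big(e^{-z\zeta}U^zf(X_\zeta)\big).
$$
Since $e^{-t}h(X_t)$ is a supermartingale, we get $\|U_Q^z\|_h\le2\|U^z\|_h\le c|z|^{-1/N_0}$.

The resolvent equation gives $U_Q^z=U_QS_z$, where $S_z=I+(1-z)U_Q^z$ and $\|S_z\|_h\le c|z|$. Let $n=k+N_0(k+2)$ and
$$
f_j=\frac{(n-1)!}{2\pi t^{n-1}}\int_\R e^{zt}S_z^j(U_Q^z)^{n-j}f\,d\xi,\qquad j=0,\dots,k.
$$
The norm of the integrand is at most $c|z|^{-2}$. Thus $\|f_j\|_h\le ct^{1-n}$ and $f_{j-1}=U_Qf_j$. The operator $(U_Q^z)^n$ is the Laplace transform of $t^{n-1}Q_t/(n-1)!$. If $f$ is continuous, then $Q_tf(x)$ is right-continuous in $t$, and Fourier inversion gives $f_0=Q_tf$. Both sides are stable under bounded pointwise convergence of $f/h$, so the equality extends to Borel $f$.
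\end{proof}

For a L\'evy process and $\eps\in(0,1)$ let $\nu_\eps=1_{\{|z|>\eps\}}\nu$. Let $p_t^\eps$ be the density of $X_t$ on the event that no jump larger than $\eps$ occurs up to time $t$. Then $p_t^\eps\le p_t$ and
\begin{equation}\label{meyer}
p_t^\eps=p_t*\exp^*(-t\nu_\eps),\qquad
p_t=p_t^\eps+\int_0^tp_s^\eps*\nu_\eps*p_{t-s}\,ds.
\end{equation}

\begin{lemma}\label{small}
Assume \eqref{free}. For every $r>0$ there is $\eps=\eps(d,N,r)$ such that
$$
|\nabla p_t^\eps(z)|\le c\,e^{-|z|},\qquad|z|\ge r,\ t\in(0,1].
$$
The constant $c$ depends only on $d,A,N,r$ and on upper bounds for the drift, the Gaussian covariance and $\int(1\wedge|y|^2)\,\nu(dy)$.
\end{lemma}
\begin{proof}
Put $K=(d+2)N$. By \eqref{meyer}, $\|\nabla^2p_t^\eps\|_\infty\le c\|\nabla^{d+2}p_t^\eps\|_1\le ct^{-K}$. Let $\theta=(2\eps)^{-1}\log(e/t)$. By the L\'evy--Khintchine formula,
$$
\int e^{\pm\theta y_i}p_t^\eps(y)\,dy\le\exp(ct\theta^2e^{\theta\eps})\le c.
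$$
Hence the mass of $p_t^\eps$ outside $B(0,|z|/2)$ is at most $c(t/e)^{|z|/(4\eps\sqrt d)}$. Comparing $p_t^\eps$ with its mollification at a scale $\ell\le|z|/2$ we obtain
$$
|\nabla p_t^\eps(z)|\le c\,\ell^{-d-1}(t/e)^{|z|/(4\eps\sqrt d)}+c\,\ell\,t^{-K}.
$$
It remains to take $\ell=\frac r2t^Ke^{-|z|}$ and $\eps$ so small that $(4\eps\sqrt d)^{-1}$ exceeds $d+2$ and $(d+1)K/r$.
\end{proof}

\begin{lemma}\label{loggrad}
For a non-degenerate symmetric $\alpha$-stable process, $|\nabla p_t|\le c\,t^{-1/\alpha}p_{2t}$ for all $t>0$.
\end{lemma}
\begin{proof}
We first show that $p_1(z)\ge ce^{-|z|}$. For a unit vector $\theta$ the half-space $\{y\cdot\theta>0\}$ has positive L\'evy measure. By homogeneity so has $B(\theta,1)$, and hence so has a smaller concentric ball. Recall that $\liminf_{s\to0}P^0(X_s\in B)/s\ge\nu(B)$ for open balls $B$ away from the origin. By compactness there are $\gamma,s_0\in(0,1)$ such that $P^0(|X_s-\theta|<\gamma)\ge cs$ for all $|\theta|=1$ and $s\le s_0$. By scaling,
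$$
P^0(|X_s-y|<\gamma|y|)\ge c\,s|y|^{-\alpha},\qquad s\le1,\ |y|\ge R_0:=s_0^{-1/\alpha}.
$$
Let $|z|>R_0$, let $n$ be the least integer with $\gamma^n|z|\le R_0$, and put $s=1/(2n)$. With probability at least $(cs|z|^{-\alpha})^n$ one of the points $X_s,\dots,X_{ns}$ is within distance $R_0$ of $z$. We have $p_t(y)\ge c$ for $|y|\le R_0$ and $t\in[1/2,1]$, and $n\le c\log(2|z|)$. Thus the Markov property gives $p_1(z)\ge c\exp(-c'\log^2(2|z|))\ge ce^{-|z|}$.

Take $\eps$ from Lemma \ref{small} with $r=1$. Since $\nabla p_1^\eps$ is bounded, on the whole space
$$
|\nabla p_1^\eps(z)|\le c\,e^{-|z|}\le c\,p_1*p_1^\eps(z).
$$
Convolving with $\exp^*\nu_\eps$ we get $|\nabla p_1|\le cp_2$, and scaling finishes the proof.
\end{proof}

\section{Gradient estimates of Dirichlet semigroups}

In the next two lemmas $X$ is a L\'evy process satisfying \eqref{free}. For a cutoff $\chi$ put
$$
\kappa_j=\sum_{i=0}^{j-1}(\chi G)^{*i}*G^{*(j-1-i)},\qquad j=1,\dots,k.
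$$
Then $\kappa_1$ is the unit mass at the origin, $\|\kappa_j\|\le j$, and by \eqref{Greg}
\begin{equation}\label{kappa}
\|\Delta_v\kappa_j\|_1\le c|v|^\eta,\qquad j\ge2.
\end{equation}

\begin{lemma}\label{repr}
Let $D\supset B(0,2r)$ be open and let the cutoff $\chi$ be supported in $B(0,r/k)$. If $f_0,\dots,f_k$ are bounded and $f_{j-1}=U_Df_j$, then for almost all $x\in B(0,r)$
\begin{equation}\label{representation}
f_0(x)=U^kf_k(x)-\sum_{j=1}^k\int(\kappa_j*G_\chi)(y-x)\,\beta_Df_j(dy).
\end{equation}
\end{lemma}
\begin{proof}
Iterating \eqref{bal} we get $f_0=U^kf_k-\sum_{j=1}^kU^j\beta_Df_j$ a.e. The kernel of $U^j$ is $G^{*j}=(\chi G)^{*j}+\kappa_j*G_\chi$. The first summand vanishes outside $B(0,r)$, while $|y-x|>r$ for $x\in B(0,r)$ and $y\in D^c$.
\end{proof}

For a compact set $K$ and $D=K^c$ we put $T_K=\tau_D$ and $\mu_K=\beta_D(P_1^D1)$. The following lemma shows that there are enough measures $\mu_K$ to control the norm $\|\cdot\|_G$.

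\begin{lemma}\label{obstacles}
There is a constant $c$, depending only on $X$, such that for every open set $O$ and every bounded continuous real function $g$
$$
\|g1_O\|_G\le c\,\sup_K\Big|\int g\,d\mu_K\Big|,
$$
where $K$ runs over finite unions of closed balls contained in $O$.
\end{lemma}
\begin{proof}
By the switching identity and the Markov property,
\begin{equation}\label{muK}
e^{-1}\int g\,d\mu_K=\int\hat E^x\big(e^{-T_K}g(X_{T_K});\,T_K>1\big)\,dx.
\end{equation}

We begin with one ball $B=\overline{B(0,\eps)}$, $\eps\le1$. Let $e_B(x)=E^xe^{-T_B}$ and $\sigma=\beta_{B^c}1$, and let $\hat e_B$, $\hat\sigma$ be their duals. By \eqref{bal}, $e_B=U\sigma$ and $\hat e_B=G*\hat\sigma$ a.e. Therefore
$$
\|\sigma\|=\int\hat e_B\,dx=\|\hat\sigma\|=:C_\eps\in(0,\infty).
$$
Choose $L$, independent of $\eps$, such that $P^x(T_B>1)\ge1/2$ for $|x|>L$. Then
$$
\|\mu_B\|=\int P^x(T_B>1)\hat e_B(x)\,dx\ge\frac{C_\eps}2\int_{|x|>L+1}G(x)\,dx.
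$$
The last integral is positive, since an infinitely divisible law with bounded support is a point mass. By \eqref{muK} there is $c_0>0$, independent of $\eps$, such that
\begin{equation}\label{oneball}
\int\hat E^x\big(e^{-T_B};\,T_B>1\big)\,dx\ge c_0C_\eps.
\end{equation}
For two balls $y+B$ and $y'+B$ the strong Markov property gives
\begin{equation}\label{twoballs}
\int\hat E^x\big(e^{-T_{y+B}};\,T_{y'+B}\le T_{y+B}\big)\,dx\le I(y,y'):=\int\hat e_B(y'+z-y)\,\sigma(dz).
\end{equation}

Now let $0\le\vp\in C_c$ be supported in $O\cap\{g>0\}$ and satisfy $U\vp\le1$. Then
\begin{equation}\label{interaction}
\int I(y,y')\vp(y')\,dy'=\iint U\vp(y+z'-z)\,\sigma(dz)\hat\sigma(dz')\le C_\eps^2.
\end{equation}
Let $\{y_i\}$ be a Poisson point process with the finite intensity $aC_\eps^{-1}\vp(y)\,dy$, where $a=c_0/2$. Put $K=\bigcup_i(y_i+B)$ and $g_\eps(y)=\min_{y+B}g$. For small $\eps$ we have $K\subset O\cap\{g>0\}$. In \eqref{muK} we keep only the paths which hit one ball strictly before all the others. By \eqref{oneball} and \eqref{twoballs},
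$$
e^{-1}\int g\,d\mu_K\ge\sum_ig_\eps(y_i)\Big(c_0C_\eps-\sum_{j\ne i}I(y_i,y_j)\Big).
$$
By \eqref{interaction} the expectation of the right-hand side is at least $a(c_0-a)\int g_\eps\vp\,dy$. Letting $\eps\to0$ we obtain $\int g\vp\,dy\le c\sup_K|\int g\,d\mu_K|$. The same argument applies to $-g$. By monotone convergence $\int_O|g|\vp\,dy\le c\sup_K|\int g\,d\mu_K|$ for all $0\le\vp\in C_c$ with $U\vp\le1$. Lemma \ref{dual} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(b)$\Rightarrow$(a). By translation it is enough to bound the Lipschitz constant of $P_t^Df$ on $B(0,r)$ when $D\supset B(0,2r)$ and $\|f\|_\infty\le1$. In view of \eqref{timefree}, Lemma \ref{time} applies with $h=1$. It gives $f_0=P_t^Df,f_1,\dots,f_k$ with $\|f_j\|_\infty\le ct^{-M}$, for which \eqref{representation} holds. By \eqref{Greg} we have $|\nabla U^kf_k|\le ct^{-M}$. By \eqref{crit},
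$$
\|\Delta_v(\kappa_j*G_\chi)\|_G\le j|v|\,\|\nabla G_\chi\|_G\le c|v|.
$$
Hence \eqref{pair} yields $|f_0(x+v)-f_0(x)|\le ct^{-M}|v|$ for almost all $x$ such that $x,x+v\in B(0,r)$. Since $f_0$ is continuous in $D$, this proves (a).

(a)$\Rightarrow$(b). Taking $D=\R^d$ we see that the distributional gradient of the law of $X_t$ is a measure of total variation at most $ct^{-M}$. By the semigroup property all derivatives of this law are finite measures. So it has a smooth density and \eqref{free} holds.

For $s\in[0,1]$ consider the property
\begin{equation}\tag{$R_s$}
\text{for every cutoff }\chi\text{ there is }c\text{ such that }\|\Delta_vG_\chi\|_G\le c|v|^s,\quad v\in\R^d.
\end{equation}
Only small $v$ matter, and $(R_0)$ is trivial. We will show that $(R_s)$ implies $(R_{s'})$ with $s'=(s+\eta)\wedge1$, provided $s+\eta\ne1$. Since $\eta$ is irrational, $(R_1)$ then follows in finitely many steps.

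Assume $(R_s)$. Fix $r>0$ and a cutoff $\chi$ supported in $B(0,r/k)$. For $j\ge2$, \eqref{kappa} gives
$$
\|\Delta_v^2(\kappa_j*G_\chi)\|_G\le\|\Delta_v\kappa_j\|_1\|\Delta_vG_\chi\|_G\le c|v|^{s+\eta}.
$$
Iterating the identity $\Delta_v=\frac12\Delta_{2v}-\frac12\Delta_v^2$ until the increment is of order one, we get
\begin{equation}\label{gain}
\|\Delta_v(\kappa_j*G_\chi)\|_G\le c|v|^{s'},\qquad j\ge2.
\end{equation}

Let $K$ be a finite union of closed balls in $O=\{|y|>2r\}$, and let $D=K^c$. Put $f_1=P_1^D1$ and $f_0=U_Df_1=P_1^D(U_D1)$. Lemma \ref{time} provides $f_2,\dots,f_k$ with $f_{j-1}=U_Df_j$ and $\|f_j\|_\infty\le c$. Note that $\beta_Df_1=\mu_K$.

Let $\varrho$ be a smooth probability density supported in $B(0,r/2)$ and let $|v|<r/2$. We integrate \eqref{representation} against $\Delta_v\varrho$. The left-hand side contributes at most $c|v|$ by (a), and so does $U^kf_k$ by \eqref{Greg}. The terms with $j\ge2$ contribute at most $c|v|^{s'}$ by \eqref{gain} and \eqref{pair}. For the remaining term we thus obtain
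$$
\Big|\int\varrho*\Delta_vG_\chi\,d\mu_K\Big|\le c|v|^{s'},
$$
where $c$ does not depend on $K$, $\varrho$ or $v$. By Lemma \ref{obstacles}, $\|1_O\,\varrho*\Delta_vG_\chi\|_G\le c|v|^{s'}$. By \eqref{pair} and Lemma \ref{dual} the norm $\|\cdot\|_G$ is lower semicontinuous in $L^1$. Letting $\varrho$ shrink to the origin we get $\|1_O\Delta_vG\|_G\le c|v|^{s'}$.

If $\tilde\chi$ is any cutoff, we take $r$ so small that $\tilde\chi=1$ outside $O$ and write
$$
\Delta_vG_{\tilde\chi}=(1-\tilde\chi)\Delta_vG-G(\cdot-v)\Delta_v\tilde\chi.
$$
This proves $(R_{s'})$.

Finally, $(R_1)$ and \eqref{pair} give $|\int G_\chi\partial_i\vp\,dy|\le c\|U|\vp|\|_\infty$ for $\vp\in C_c^\infty$. Hence $\partial_iG_\chi$ is a measure whose variation satisfies the assumption of Lemma \ref{dual}. Thus $\|\nabla G_\chi\|_G<\infty$ for every cutoff.
\end{proof}

We turn to stable processes. The next lemma converts \eqref{crit} into a restriction on the L\'evy measure. Fix a smooth probability density $\varrho'$ supported in $B(0,1/2)$, and put $\varrho'_\ell=\ell^{-d}\varrho'(\cdot/\ell)$ and $\varrho_\ell=\varrho'_\ell*\varrho'_\ell$.

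\begin{lemma}\label{necessary}
Let $X$ be a non-degenerate symmetric $\alpha$-stable process with $\alpha<1$ which satisfies condition {\rm(b)} of Theorem \ref{main}. Let $\ell>0$ be small, $|v|\le30\ell$, and let $E\subset\{|z|>1\}$ be a Borel set such that, for some $C_0$,
\begin{equation}\label{sparse}
|E|\le C_0\ell^\alpha,\qquad|E\cap B(y,\rho)|\le C_0\rho^d(\ell/\rho+\ell^\alpha),\quad y\in\R^d,\ \rho>0.
\end{equation}
Then, with $c=c(X,C_0)$,
$$
\ell^{-\alpha}\Big|\int_E\Delta_v(\varrho_\ell*\nu)\,dz\Big|\le c(\ell^{1-2\alpha}+1).
$$
If the spectral measure has a bounded density, the term $1$ may be replaced by $\ell^\eta$.
\end{lemma}
\begin{proof}
Put $\vp=\ell^{-\alpha}1_E$. Since $p_1\in W^{d,1}$, its suprema over the unit lattice cubes are summable. By scaling and \eqref{sparse}, $P_t1_E\le c(1\wedge\ell t^{-1/\alpha})+c\ell^\alpha$. As $\alpha<1$, integration gives $U\vp\le c$.

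Take $\eps=1/8$ and define the convolution operator
$$
\Lambda g(z)=(1+\|\nu_\eps\|)g(z)+\int_{|y|\le\eps}(g(z)-g(z-y))\,\nu(dy).
$$
It enlarges supports by at most $\eps$, and $\|\Lambda\varrho'_\ell\|_1\le c\ell^{-\alpha}$. Hence $\|\Lambda^2\varrho_\ell\|_1\le c\ell^{-2\alpha}$. In the sense of distributions $\Lambda G=\delta_0+\nu_\eps*G$, so
$$
\Lambda^2G=\Lambda\delta_0+\nu_\eps+W,\qquad W=\nu_\eps*\nu_\eps*G.
$$
If $\chi$ is a cutoff supported in $B(0,1/2)$ and $\ell$ is small, then on $\{|z|>1\}$
$$
\Delta_v(\varrho_\ell*\nu)=(\Lambda^2\varrho_\ell)*\Delta_vG_\chi-\varrho_\ell*\Delta_vW.
$$
The norm $\|\cdot\|_G$ of the first term is at most $c\ell^{1-2\alpha}$ by \eqref{crit}, and that of the second is at most $c$. Now \eqref{pair} gives the first claim. If $\nu_\eps$ has a bounded density, then $\|\Delta_vW\|_\infty\le c\ell^\eta$ by \eqref{Greg}, and we use $\|\vp\|_1\le C_0$.
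\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Estimate \eqref{stableest} is equivalent to condition (a) of Theorem \ref{main}. Indeed, it clearly implies (a). Conversely, for $\rho=\delta_D(x)\wedge t^{1/\alpha}$ we write $P_t^Df=P^D_{\rho^\alpha}(P^D_{t-\rho^\alpha}f)$, and scaling reduces \eqref{stableest} to (a) with $r=t=1$. So we have to decide when \eqref{crit} holds.

(i), (ii). Fix $r>0$ and take $\eps$ from Lemma \ref{small}. By \eqref{meyer}, for $t\le1$,
$$
|\nabla p_t|\le|\nabla p_t^\eps|+t\,(\exp^*\nu_\eps)*\nu_\eps*|\nabla p_t|.
$$
Lemmas \ref{small} and \ref{loggrad} show that on $\{|z|>r\}$
$$
\int_0^\infty e^{-t}|\nabla p_t|\,dt\le ce^{-|z|}+|\nabla p_1|*G+c\,(\exp^*\nu_\eps)*F,
$$
where $F=\int_0^1t^{1-1/\alpha}\nu_\eps*p_{2t}\,dt$. It suffices to prove that $\|F\|_G<\infty$. If $\alpha\ge1$, then $F\le c\,\nu_\eps*G$, which gives (i).

For (ii) let $0\le\vp\in C_c$, $U\vp\le1$ and $t\le2$. We have
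$$
P_t\vp=P_tU\vp-\partial_tP_tU\vp\le c/t.
$$
Integrating $U\vp\le1$ over balls of radius $2$, we see that the integrals of $\vp$ over unit balls are at most $c$. The same is then true for $P_t\vp$. Let $q'$ be the exponent conjugate to $q$. On the annulus $\{\rho<|y|\le2\rho\}$, $\rho\ge\eps$, we thus have
$$
\|P_t\vp\|_{q'}\le c\,\rho^{d/q'}t^{-1/q},\qquad\|\nu\|_q\le c\,\rho^{-\alpha-d/q'}.
$$
Summing over dyadic annuli gives $\int P_t\vp\,d\nu_\eps\le ct^{-1/q}$. Therefore
$$
\int F\vp\,dy\le c\int_0^1t^{1-1/\alpha-1/q}\,dt<\infty,
$$
and Lemma \ref{dual} gives (ii).

(iii). We may assume that the atom is at $e_1$. Write $z=(z_1,z')$, and let $E=\{2<z_1<3,\ |z'|<\ell\}$ and $v=3\ell e_2$. Then \eqref{sparse} holds and $\int_E\varrho_\ell*\nu\,dz\ge c$. On the other hand, as $\ell\to0$,
$$
\int_E\varrho_\ell*\nu(z-v)\,dz\le\nu(\{1<z_1<4,\ 0<|z'|<5\ell\})\to0.
$$
If (b) held, Lemma \ref{necessary} would give $\ell^{-\alpha}\le c(\ell^{1-2\alpha}+1)$. This is false for $\alpha<1$ and small $\ell$.

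(iv). Note that $\alpha<1$. If $\alpha<1/2$, put $a=0$. Otherwise $q<\infty$, and we choose $a\in(2\alpha-1,\alpha/q)$. Let $\ell_n=2^{-n^2}$ and
$$
S_n=[2^{-n},3\cdot2^{-n-1}]\cap\ell_n^{1-\alpha}\mathbb Z,\qquad
F_n=\{z:\ z_1\ne0,\ \dist(z_2/z_1,S_n)<3\ell_n\}.
$$
For $n\ge n_0$ the symmetric cones $F_n$ are disjoint, and their spherical measures are at most $c\ell_n^\alpha$. Hence
$$
\nu(z)=\Big(1+\sum_{n\ge n_0}\ell_n^{-a}1_{F_n}(z)\Big)|z|^{-d-\alpha}
$$
has a spectral density in $L^q$, which is bounded if $\alpha<1/2$.

Let $n$ be large, $\ell=\ell_n$, $v=30\ell e_2$ and
$$
E=\{z:\ 2<z_1<3,\ \dist(z_2/z_1,S_n)<\ell,\ |z_j|<1\text{ for }j\ge3\}.
$$
This set consists of slabs of thickness comparable to $\ell$, with spacing comparable to $\ell^{1-\alpha}$. So \eqref{sparse} holds and $|E|\approx2^{-n}\ell^\alpha$. The $\ell$-neighbourhood of $E$ lies in $F_n$, while that of $E-v$ meets none of the cones. Hence $-\Delta_v(\varrho_\ell*\nu)\ge c\ell^{-a}$ on $E$. If (b) held, Lemma \ref{necessary} would give
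$$
2^{-n}\ell_n^{-a}\le c(\ell_n^{1-2\alpha}+1)\ \text{ if }\alpha\ge\tfrac12,\qquad
2^{-n}\le c(\ell_n^{1-2\alpha}+\ell_n^\eta)\ \text{ if }\alpha<\tfrac12.
$$
Both inequalities are false for large $n$.
\end{proof}

\section{Gradient estimates of Dirichlet heat kernels}

Throughout this section $X$ satisfies the assumptions of Theorem \ref{pointwise}, except that in the two lemmas $\alpha>0$ is arbitrary. We fix an open set $D$, a point $x_0\in D$, a time $t\in(0,1]$ and a bounded Borel $f\ge0$, and we write $u_s=P_s^Df$. Define $r$, $T$ and $S$ by
$$
r=R(T)=\tfrac14(\delta_D(x_0)\wedge R(t)),\qquad S=T/(8C^2).
$$
Then $S<T<t$. By \eqref{K2},
\begin{equation}\label{harnack}
p_a(x,y)\approx p_T(x_0,y),\qquad a\in[S/8,T],\ |x-x_0|\le2r,\ y\in\R^d,
\end{equation}
and by \eqref{K1},
\begin{equation}\label{offdiag}
p_a(x,y)\le C^2\frac aT\,p_T(x,y),\qquad a\le T,\ |x-y|\ge r.
\end{equation}

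\begin{lemma}\label{lower}
There is $b\in[S/2,S]$ such that $P_Tu_{t-b}(x_0)\le c\,u_t(x_0)$.
\end{lemma}
\begin{proof}
Let $\tau=\tau_{B(x_0,2r)}$. If $\tau\le S$, then $|X_S-x_0|\ge r$ or $|X_S-X_\tau|\ge r$. By \eqref{offdiag} and the strong Markov property, $P^{x_0}(\tau\le S)\le2C^2S/T=1/4$.

By \eqref{K1} and \eqref{harnack} there is $c_1\in(0,1]$ such that $j(y):=c_1p_T(x_0,y)/T\le J(x,y)$ whenever $|x-x_0|\le2r$. To each jump at a time $a\le\tau$ we assign the weight $\omega_a=j(X_a)/J(X_{a-},X_a)\le1$, and we put $H_s=\sum_{a\le s\wedge\tau}\omega_a$. Then $E^{x_0}H_S\le S/T\le1/8$, so
$$
P^{x_0}(\tau>S,\ H_S\le1)\ge1/2.
$$
The weights $\omega_a$ for which $H_{a-}\le1$ add up to at most $2$. Using the strong Markov property at the jump times, and then the compensation formula, we get
\begin{align*}
2u_t(x_0)&\ge E^{x_0}\sum_{a\le S\wedge\tau}1_{\{H_{a-}\le1\}}\,\omega_a\,f(X_t)1_{\{t<\tau_D\}}\\
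&=E^{x_0}\sum_{a\le S\wedge\tau}1_{\{H_{a-}\le1\}}\,\omega_a\,u_{t-a}(X_a)\\
&=\int_0^SP^{x_0}(a\le\tau,\ H_{a-}\le1)\int j(y)u_{t-a}(y)\,dy\,da\\
&\ge\frac{c_1}{2T}\int_0^SP_Tu_{t-a}(x_0)\,da.\qedhere
\end{align*}
\end{proof}

We fix such a $b$ and put $g=u_{t-b}$ and $h=P_Tg$. Thus $u_t=P_b^Dg$ and $h(x_0)\le cu_t(x_0)$. By \eqref{K2} the bounded continuous function $h$ is either positive or identically zero. In the latter case $u_t=0$, so we assume that $h>0$. The next lemma bounds the rate of killing independently of the potential.

\begin{lemma}\label{rate}
Let $V\ge0$ be bounded and $w_a=P_a^Vg$. Then
$$
P_T(Vw_a)\le c\,h/T,\qquad a\in[b/2,b],
$$
where $c$ does not depend on $V$.
\end{lemma}
\begin{proof}
Put $\lambda=2C/T$. By \eqref{K2} we have $P_sh=P_{T+s}g\le e^{\lambda s/2}h$ for small $s$, and hence for all $s>0$. By \eqref{K2} again, $\|P_{s'+s}-P_{s'}\|_h\le cs/s'$ for $s,s'\le1/\lambda$. So Lemma \ref{time} applies to the process $(X_{s/\lambda})_{s\ge0}$, with constants depending only on $C$.

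We have $w_a=P^V_{a-b/4}w_{b/4}$, where $w_{b/4}\le P_{b/4}g\le ch$ and $c\le\lambda(a-b/4)\le1$. Denote the resolvents of $P_s$ and $P_s^V$ by $U^\lambda$ and $U_V^\lambda$. Lemma \ref{time} with $k=1$ gives $w_a=\lambda U_V^\lambda f_1$ with $|f_1|\le ch$. From the identity $U_V^\lambda=U^\lambda-U^\lambda VU_V^\lambda$ we obtain
$$
U^\lambda(Vw_a)=\lambda U^\lambda f_1-w_a\le ch.
$$
Since $Vw_a\ge0$, \eqref{K2} shows that the left-hand side is at least $c\,TP_T(Vw_a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pointwise}]
Let $V\ge0$ be bounded and vanish on $B(x_0,2r)$. For $0<s\le b/2$ Duhamel's formula reads
\begin{equation}\label{duhamel}
P_sw_{b-s}-w_b=\int_0^sP_a(Vw_{b-a})\,da.
\end{equation}
For $x\in B(x_0,r)$ we use \eqref{K2}, \eqref{offdiag}, Lemma \ref{rate} and \eqref{harnack} to get
$$
|\nabla P_a(Vw_{b-a})(x)|\le\frac{c\,a}{R(a)T}P_T(Vw_{b-a})(x)\le\frac{c}{rT}\Big(\frac aT\Big)^{1-1/\alpha}h(x_0).
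$$
This is integrable at $a=0$ because $\alpha>1/2$. So the Lipschitz constant of \eqref{duhamel} on $B(x_0,r)$ is at most
\begin{equation}\label{lip}
c\,(s/T)^{2-1/\alpha}h(x_0)/r.
\end{equation}
By Lemma \ref{approx} the same bound holds for $P_su_{t-s}-u_t$. The function $P_su_{t-s}$ is differentiable and \eqref{lip} tends to zero with $s$. Hence $u_t$ is differentiable at $x_0$.

For $s=b/2$ we have $R(s)\ge cr$, so $|\nabla P_su_{t-s}(x_0)|\le cP_bg(x_0)/r\le ch(x_0)/r$. Altogether
$$
|\nabla P_t^Df(x_0)|\le\frac crh(x_0)\le\frac{c}{\delta_D(x_0)\wedge R(t)}P_t^Df(x_0).
$$
We apply this at time $t/2$ to $f=p_D(t/2,\cdot,y)$. Now \eqref{CK} and $R(t/2)\ge cR(t)$ give \eqref{KRest}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{levy}]
For these processes it is known \cite{CK,KS} that for all $t>0$
$$
p_t(z)\approx R(t)^{-d}\wedge t\nu(z),\qquad|\nabla^jp_t(z)|\le c\,R(t)^{-j}p_t(z),\quad j=1,2.
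$$
This gives \eqref{K1} and the first half of \eqref{K2}. We split the generator at the jump size $R(t)$ and use $t\nu\le cp_t$ on $\{|y|>R(t)\}$. This gives $t|\partial_tp_t|\le c(p_t+p_{2t})\le cp_t$. Thus (i) follows from Theorem \ref{pointwise}.

For (ii) we only need a substitute for \eqref{lip}. Passing to $(r^{-1}X_{Ts})_{s\ge0}$ preserves the assumptions with the same constants, so we may assume $r=T=1$. Take $\eps$ from Lemma \ref{small}. Since $\nu$ is radial and monotone, $\nabla\nu_\eps$ is a measure, and
$$
|\nabla\nu_\eps|(B(y,1))\le c\,\nu(\eps\vee(|y|-1))\le c\,p_1(y).
$$
By the second formula in \eqref{meyer} and Lemma \ref{small}, for $|z|\ge1$ and $a\le1$,
$$
|\nabla p_a(z)|\le c\,p_1(z)+a\,|\nabla\nu_\eps|*p_a(z).
$$
The integral in \eqref{duhamel} is at most $P_bg\le ch$ everywhere. Together with Lemma \ref{rate} this gives, for $x\in B(x_0,1)$,
$$
\int_0^s|\nabla P_a(Vw_{b-a})(x)|\,da\le c\,s\,h(x)+c\,s\int h(x+y)\,|\nabla\nu_\eps|(dy).
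$$
The values of $h$ on any unit ball are comparable, so the last integral is at most $cP_1h(x)\le ch(x_0)$. Thus \eqref{lip} holds with the exponent $1$ in place of $2-1/\alpha$, and the proof ends as before.

Part (iii) follows for $\alpha<1/2$ from Theorem \ref{stable}(iv) with $q=\infty$, and for $\alpha=1/2$ from Example \ref{half} below.
\end{proof}

\section{Examples}

\begin{example}
Let $X$ be any L\'evy process satisfying \eqref{free}. Suppose that either $\int_0^1\|\nabla p_t\|_1\,dt<\infty$, or each $\nu_\eps$ has a density of bounded variation. Then condition (a) of Theorem \ref{main} holds.

Indeed, fix $r>0$, take $\eps$ from Lemma \ref{small}, and put $G^\eps=\int_0^\infty e^{-t}p_t^\eps\,dt\le G$. By \eqref{meyer}, $G=G^\eps+G^\eps*\nu_\eps*G$. On $\{|z|>r\}$ we have $|\nabla G^\eps|\le ce^{-|z|}+|\nabla p_1^\eps|*G$. The gradient of the second summand is bounded by $(\nu_\eps*|\nabla G|)*G$ in the first case and by $(|\nabla\nu_\eps|*G)*G$ in the second. This is \eqref{crit}.
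\end{example}

\begin{example}\label{variable}
Let $\alpha\in(1/2,2)$ and let $X$ be generated by
$$
\mathcal Lf(x)=\mathrm{p.v.}\int(f(x+z)-f(x))\frac{\kappa(x,z)}{|z|^{d+\alpha}}\,dz.
$$
Assume that $\kappa\approx1$ is measurable and even in $z$, and $\gamma$-H\"older in $x$ uniformly in $z$, where $\gamma\in(0,1)$ and $\alpha+\gamma>1$. By \cite{CZ,GS}, $X$ is a conservative Feller process with the jump density $\kappa(x,y-x)|y-x|^{-d-\alpha}$. For $t\le1$ its heat kernel satisfies
$$
p_t(x,y)\approx t(t^{1/\alpha}+|x-y|)^{-d-\alpha},\qquad t^{1/\alpha}|\nabla_xp_t|+t|\partial_tp_t|\le c\,p_t.
$$
Hence, by Theorem \ref{pointwise}, for every open set $D$
$$
|\nabla_xp_D(t,x,y)|\le\frac{c}{\delta_D(x)\wedge t^{1/\alpha}}\,p_D(t,x,y),\qquad x,y\in D,\ t\in(0,1].
$$
This covers the equation $dX_t=\sigma(X_{t-})\,dZ_t$, where $Z$ is isotropic $\alpha$-stable and $\sigma$ is a bounded $\gamma$-H\"older matrix function with a bounded inverse.
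\end{example}

The last example shows that the index $1/2$ itself has to be excluded.

\begin{example}\label{half}
Let $\nu_0$ be the L\'evy density corresponding to the exponent $|\xi|^{1/2}$. We claim that there is a bounded, even, compactly supported $b\ge0$ such that \eqref{crit} with $r=1$ fails for $\nu=\nu_0+b$.

Suppose not. Let $B=B(3e_1,1)$ and let $\lambda$ be a fixed large number. Let $b_1$ be any even Borel function with $|b_1|\le1$ which vanishes outside $B\cup(-B)$. We can choose an even $b_0\in C_c^\infty$ such that $b=b_0+b_1\ge0$ and $\int b\,dz=\lambda-1$. If $G_0$ has the Fourier transform $(\lambda+|\xi|^{1/2})^{-1}$, then the potential kernel for $\nu_0+b$ is
$$
G=\sum_{n\ge0}G_0^{*(n+1)}*b^{*n}.
$$
In particular $\|U\vp\|_\infty\le c\|G_0*\vp\|_\infty$. The stable heat kernel has $\|\nabla p_t\|_1=ct^{-2}$, so $\nabla G_0^{*3}\in L^1$. Therefore the terms with $n\ge2$ add up to a Lipschitz function. The kernels $G_0$ and $G_0^{*2}$ are positive and smooth away from the origin. Hence $G-G_0^{*2}*b_1$ is Lipschitz on $B$.

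For $0\le\vp\in C_c^\infty(B)$ we have $\|\vp\|_1\le c\|G_0*\vp\|_\infty$, and $|G_0^{*2}*\partial_1\vp|\le c\|\vp\|_1$ on $-B$. Thus \eqref{crit} and \eqref{pair} give
$$
\Big|\int_Bb_1\,(G_0^{*2}*\partial_1\vp)\,dz\Big|\le c(b_1)\|G_0*\vp\|_\infty.
$$
By the uniform boundedness principle on $L^\infty(B)$,
\begin{equation}\label{ubp}
\|G_0^{*2}*\partial_1\vp\|_{L^1(B)}\le c\,\|G_0*\vp\|_\infty,\qquad0\le\vp\in C_c^\infty(B).
\end{equation}

Fix a nonzero $0\le\psi\in C_c^\infty(B)$. Let $w\ge0$ be a trigonometric polynomial with mean one, and take $\vp(z)=\psi(z)w(nz_1)$. For $j\ne0$, dominated convergence on the Fourier side shows that, uniformly as $n\to\infty$,
$$
G_0*(\psi e^{ijnz_1})\to0,\qquad G_0^{*2}*\partial_1(\psi e^{ijnz_1})-i\sgn(j)\,\psi e^{ijnz_1}\to0.
$$
Letting $n\to\infty$ in \eqref{ubp}, we find that the conjugate function of $w$ has norm at most $c$ in $L^1(0,2\pi)$, with $c$ independent of $w$. This is false for the Fej\'er kernels, and the claim follows.
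\end{example}

\end{document}
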